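\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ber}{(\HH,X,G,k,\mu,d)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{Invertibility of Positive Toeplitz Operators without Decay of the Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Under a connectedness hypothesis, we show that a positive Toeplitz operator $T_{1-\sigma}$ on a translation invariant space is invertible as soon as $T_\sigma$ has essential norm less than $1/2$. This constant is optimal for the wavelet transform, and it improves to $1$ for the short-time Fourier transform. We use this to extend the uncertainty principle of Green and Mitkovski from thin sets to sets with bounded mass at infinity. The extension needs no decay of the window: it covers all admissible wavelets on the line and all admissible vectors of irreducible square-integrable representations.
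\end{abstract}

\section{Introduction}

A nonzero function and its Fourier transform cannot both vanish outside sets of finite measure. This form of the uncertainty principle, due to Benedicks \cite{benedicks} and Amrein--Berthier \cite{amrein}, has counterparts on phase space. Let $V_\phi$ be the short-time Fourier transform with window $\phi\in L^2(\R^d)$. By the work of Jaming \cite{jaming}, Janssen \cite{janssen} and Wilczok \cite{wilczok}, each $E\subset\R^{2d}$ of finite measure admits a constant $c>0$ with
\begin{equation}\label{eq:stft}
\int_{E^c}|V_\phi f(q,p)|^2\,dq\,dp\ge c\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
Wilczok also treated the wavelet transform $W_\phi$ and sets of finite affine measure:
\begin{equation}\label{eq:wavelet}
\int_{E^c}|W_\phi f(a,b)|^2\,\frac{da\,db}{a}\ge c\|f\|^2 .
\end{equation}
Finite measure theorems on more general groups can be found in \cite{arnal,fuhr}.

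For the special windows that lead to Bergman and Fock spaces, these inequalities hold exactly when $E^c$ is relatively dense \cite{luecking,jpr}. Other windows with some regularity are studied in \cite{ascensi,js}. For an arbitrary window, Fern\'andez and Galbis \cite{fg10} proved \eqref{eq:stft} for \emph{thin} sets, those whose measure in a ball of fixed radius tends to zero as the ball moves to infinity. Green and Mitkovski \cite{gm} proved \eqref{eq:wavelet} for thin sets and wavelets with sufficient decay. They deduced it from an abstract theorem, which is the one we improve.

We recall their setting. Let $(X,d)$ be a proper metric space with a Radon measure $\mu$, and let a locally compact group $G$ act continuously and transitively on $X$ by isometries preserving $\mu$. Let $x\mapsto k_x$ be a continuous map into a Hilbert space $\HH$ such that
\[ f=\int_X\lip f,k_x\rip k_x\,d\mu(x),\qquad |\lip k_{gx},k_{gy}\rip|=|\lip k_x,k_y\rip| \]
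for $f\in\HH$ and $g\in G$. The tuple $\Ber$ is called a \emph{Berezin quantization}. Identifying $f$ with $F(x)=\lip f,k_x\rip$ makes $\HH$ a closed subspace of $L^2(X)$, whose orthogonal projection $P$ has kernel $\lip k_y,k_x\rip$. This subspace is invariant under the translations $\tau_hF(x)=F(h^{-1}x)$ by elements of
\[ G_\tau=\{h\in G:\lip k_{hx},k_{hy}\rip=\lip k_x,k_y\rip\mbox{ for all }x,y\in X\}. \]

A \emph{symbol} is a measurable function $\sigma:X\to[0,1]$, and its Toeplitz operator on $\HH$ is $T_\sigma F=P(\sigma F)$. This definition makes sense for any closed subspace of $L^2(X)$. We identify sets with their indicator functions. Both \eqref{eq:stft} and \eqref{eq:wavelet} are instances of
\begin{equation}\label{eq:main}
\lip T_{1-\sigma}F,F\rip=\int_X(1-\sigma)|F|^2\,d\mu\ge c\|F\|^2,\qquad F\in\HH,
\end{equation}
which says that $T_{1-\sigma}$ is invertible, or that $\|T_\sigma\|<1$. Similarly, $T_{1-\sigma}$ is Fredholm exactly when the essential norm satisfies $\|T_\sigma\|_e<1$. We measure the mass of $\sigma$ at infinity by
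\[ m_R(\sigma)=\limsup_{y\to\infty}\int_{B(y,R)}\sigma\,d\mu, \]
and call $\sigma$ \emph{thin} if $m_R(\sigma)=0$ for all $R$.

The main result of Green and Mitkovski \cite[Theorem 2]{gm} gives \eqref{eq:main} for thin symbols under two hypotheses. The first is a pair of Schur estimates for some weight $w>0$, one of which is
\begin{equation}\label{eq:schur}
\lim_{r\to\infty}\,\sup_{y\in X}\,w(y)^{-1}\int_{B(y,r)^c}|\lip k_x,k_y\rip|\,w(x)\,d\mu(x)=0.
\end{equation}
The second is that $G_\tau$ contains an Abelian subgroup which accumulates at the identity and has no nontrivial compact subgroups. We replace the second hypothesis by a weaker condition (U), which for a group acting on itself says that the identity component is not compact. Under (U) we prove the following.

\begin{itemize}
\item If $\|T_\sigma\|_e<1/2$, then $T_{1-\sigma}$ is invertible (Theorem \ref{thm:half}). Nothing is assumed about the kernel.
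\item One would like to conclude that $T_{1-\sigma}$ is invertible whenever it is Fredholm. This is true for the short-time Fourier transform with any window (Theorem \ref{thm:stft}). It is false for the wavelet transform, where $1/2$ cannot be replaced by any larger number (Theorem \ref{thm:sharp}).
\item For every admissible vector of an irreducible square-integrable representation, and for every admissible wavelet on $\R$, thinness can be relaxed to
\begin{equation}\label{eq:bounded}
\sup_{R>0}m_R(\sigma)<\infty .
\end{equation}
In fact, for each $m$ there is a single radius $R$ such that $m_R(\sigma)\le m$ suffices (Theorems \ref{thm:main} and \ref{thm:wavelet}, Corollary \ref{cor:rep}).
\end{itemize}

Condition \eqref{eq:bounded} allows, for example, any union of balls of a fixed large radius which drift apart. Such a set is not thin, and we have not found this case in the literature even for \eqref{eq:stft}. Some substitute for \eqref{eq:schur} is needed in general, since \eqref{eq:wavelet} can fail for a thin set and an admissible wavelet on $\R^d$ when $d\ge2$ (Proposition \ref{prop:counter}). We leave one question open. The growth $m_R(\sigma)=O(R)$ is not sufficient for all windows, and we do not know whether some unbounded sublinear growth is (Remark \ref{rem:growth}).

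The plan of combining compactness with small translations is that of Amrein and Berthier; see also \cite{havin,wilczok,fg10,gm}. The proof in \cite{gm} builds an infinite dimensional eigenspace from infinitely many translates and needs their linear independence. We use one translate at a time and pass to a weak limit. Section \ref{sec:compact} treats compactness by means of band operators, a standard tool of limit operator theory \cite{rrs}. Section \ref{sec:trans} contains the translation argument. In Section \ref{sec:sparse} we split a sparse symbol into clusters and prove the main result. Section \ref{sec:app} gives the applications and the examples.

\section{Compactness of positive Toeplitz operators}\label{sec:compact}

Balls are open, $o\in X$ is a fixed point, and $v(r)=\mu(B(o,r))$. A \emph{band operator of width $r$} is an operator
\[ AF(x)=\int_X\alpha(x,y)F(y)\,d\mu(y) \]
with a bounded Borel kernel that vanishes for $d(x,y)\ge r$. It is \emph{invariant} if $\alpha(gx,gy)=\alpha(x,y)$ for all $g\in G$. Let $\CC$ be the norm closure of the invariant band operators on $L^2(X)$.

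\begin{lemma}\label{lemma:band}
For a symbol $\sigma$ and a band operator $A$ of width $r$,
\[ \|\sigma^{1/2}A\|^2\le\|\alpha\|_\infty^2v(r)\sup_{y}\int_{B(y,r)}\sigma\,d\mu,\qquad
\|\sigma^{1/2}A\|_e^2\le\|\alpha\|_\infty^2v(r)\,m_r(\sigma). \]
In particular, $\sigma^{1/2}Q$ is compact if $\sigma$ is thin and $Q\in\CC$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|AF(x)|^2\le\|\alpha\|_\infty^2v(r)\int_{B(x,r)}|F|^2\,d\mu$. Integrating against $\sigma$ gives the first estimate. If $K$ is a ball, then $(\sigma1_K)^{1/2}A$ is Hilbert--Schmidt. Given $\ep>0$, we have $\sup_y\int_{B(y,r)}\sigma1_{K^c}\,d\mu\le m_r(\sigma)+\ep$ once $K$ is large. The second estimate therefore follows from the first.
\end{proof}

The Schur estimates approximate $P$ itself by band operators. We only need some element of $\CC$ that reproduces $\HH$.

\begin{definition}
A Berezin quantization is \emph{tame} if $G_\tau=G$ and there is $Q\in\CC$ such that $QF=F$ for all $F\in\HH$.
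\end{definition}

Let $\pi$ be a unitary representation of a second countable locally compact group $G$, equipped with left Haar measure and a proper left invariant metric. A vector $\phi$ is \emph{admissible} if $k_x=\pi(x)\phi$ is a continuous Parseval frame. This gives a Berezin quantization with $X=G=G_\tau$.

\begin{proposition}\label{prop:tame}
A Berezin quantization is tame in each of the following cases.
\begin{itemize}
\item[(i)] $G_\tau=G$ and \eqref{eq:schur} holds.
\item[(ii)] $k_x=\pi(x)\phi$, where $\pi$ is irreducible and $\phi$ is any admissible vector.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $P_r$ be the band operator with kernel $\lip k_y,k_x\rip1_{d(x,y)<r}$. By Schur's test, \eqref{eq:schur} implies $\|P-P_r\|\to0$. Hence $P\in\CC$.

(ii) The right convolutions $F\mapsto\int_GF(y)u(x^{-1}y)\,d\mu(y)$ with $u\in C_c(G)$ are invariant band operators. Their closure $\cala\subset\CC$ is a nondegenerate $C^*$-algebra. We use two classical facts. The commutation theorem says that the commutant of $\cala$ is the von Neumann algebra generated by the left translations \cite[Ch.~VII, \S3]{takesaki}. Kadison's transitivity theorem says that a nonzero $C^*$-algebra acting with no nontrivial closed invariant subspace maps any nonzero vector to any other vector \cite{kadison}.

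Fix $0\ne F_0\in\HH$ and let $M=\overline{\cala F_0}$, which contains $F_0$. For $A\in\cala$, the operator $PAP$ commutes with left translations, so it is scalar on $\HH$ by Schur's lemma. Thus $PM=\C F_0$.

Let $\Pi$ be the projection onto a closed $\cala$-invariant subspace of $M$. It commutes with $\cala$, so by the commutation theorem it commutes with $P$. Therefore $\Pi F_0\in M\cap\HH=\C F_0$, and $\Pi F_0$ is $0$ or $F_0$. Since $F_0$ is cyclic for $M$, the restriction of $\Pi$ to $M$ is $0$ or $I$. So $\cala$ acts irreducibly on $M$, and Kadison's theorem gives $Q\in\cala$ with $QF_0=F_0$. Finally, $\HH\cap\ker(I-Q)$ is closed, nonzero and invariant under left translations, so it equals $\HH$.
\end{proof}

The next result is known for the short-time Fourier transform \cite{fg06,gm} and under the Schur estimates \cite[Theorem 1]{gm}.

\begin{theorem}\label{thm:compact}
For a tame Berezin quantization, $T_\sigma$ is compact if and only if $\sigma$ is thin.
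\end{theorem}

\begin{proof}
If $\sigma$ is thin, then $\sigma^{1/2}P=\sigma^{1/2}QP$ is compact by Lemma \ref{lemma:band}, and hence so is $T_\sigma$. For the converse, split $F(y)=\int_XF(x)\lip k_x,k_y\rip\,d\mu(x)$ at $B(y,R)$ to get
\[ |F(y)|\le\|k_o\|\,\|1_{B(y,R)}F\|+\|F\|\Big(\int_{B(o,R)^c}|\lip k_x,k_o\rip|^2\,d\mu(x)\Big)^{1/2}. \]
Thus $k_y\wto0$ as $y\to\infty$. If $T_\sigma$ is compact, then $\lip T_\sigma k_y,k_y\rip\to0$. By \cite[Proposition 1]{gm}, this is equivalent to $m_R(\sigma)=0$ for all $R$.
\end{proof}

\section{Small Translations}\label{sec:trans}

For a subgroup $\Gamma$ of $G$, consider the neighborhoods of the identity
\[ V_n=\{h\in\Gamma:d(hx,x)<1/n\mbox{ for all }x\in B(o,n)\}. \]
If $h_n\in V_n$, then $\tau_{h_n}^{\pm1}\to I$ strongly on $L^2(X)$. Indeed, for $\varphi\in C_c(X)$ the functions $\varphi\circ h_n$ converge to $\varphi$ pointwise and have the same norm as $\varphi$.

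\begin{definition}
$\Gamma$ satisfies \emph{(U)} if, for every $n$, the subgroup generated by $V_n$ has unbounded orbits in $X$.
\end{definition}

The Abelian subgroup in \cite{gm} is understood here to be closed and to act properly, as it does in the applications there. It then implies (U) for $G_\tau$: each $V_n$ contains an element $h\ne1$ of that subgroup, and the powers of $h$ leave every compact set.

Suppose that $G$ acts on itself. Every neighborhood of the identity generates a subgroup containing the identity component $G_0$, so (U) holds if $G_0$ is not compact. If $G_0$ is compact, then $G$ has a compact open subgroup by van Dantzig's theorem, and (U) fails.

In the next two statements $\HH$ is an arbitrary closed subspace of $L^2(X)$. We will later apply them to a space that need not have a reproducing kernel.

\begin{proposition}\label{prop:trans}
Let $\HH\subset L^2(X)$ be a closed subspace invariant under a group $\Gamma$ satisfying (U). Suppose that $\|T_\sigma\|_e<1=\|T_\sigma\|$, and let $E=\{\sigma=1\}$. Then there are $h_n\in V_n$ and unit vectors $F_n\in\HH$ such that $F_n\wto0$ and $F_n$ vanishes outside $E\cup h_nE$.
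\end{proposition}

\begin{proof}
The space $\KK=\ker(I-T_\sigma)$ is nonzero and finite dimensional. It consists of the elements of $\HH$ that vanish almost everywhere outside $E$.

Suppose that $\tau_h\KK\subset\KK$ for all $h\in V_n$. Since the dimension is finite, $\KK$ is then invariant under the group generated by $V_n$. Let $\{e_i\}$ be an orthonormal basis of $\KK$. The integrable function $N=\sum|e_i|^2$ does not depend on the basis, so it is invariant under that group. Take a ball on which $N$ has positive integral. By (U) it has infinitely many disjoint translates, each carrying the same integral. This is impossible.

Hence there is $h_n\in V_n$ with $\tau_{h_n}\KK\not\subset\KK$. Choose a unit vector $F_n\in\KK+\tau_{h_n}\KK$ orthogonal to $\KK$. It vanishes outside $E\cup h_nE$. If $\varphi\in L^2(X)$ vanishes on $E$, then
\[ |\lip F_n,\varphi\rip|\le\|1_{h_nE}\,\varphi\|=\|1_E\,\tau_{h_n}^{-1}\varphi\|\le\|\tau_{h_n}^{-1}\varphi-\varphi\|\to0 . \]
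So every weak limit point of $(F_n)$ vanishes outside $E$ and lies in $\KK$. It is also orthogonal to $\KK$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:half}
Let $\HH\subset L^2(X)$ be a closed subspace invariant under a group satisfying (U). If $\|T_\sigma\|_e<1/2$, then $T_{1-\sigma}$ is invertible.
\end{theorem}

\begin{proof}
Otherwise Proposition \ref{prop:trans} applies. Since $\tau_{h_n}\to I$ strongly, the unit vectors $F_n'=\tau_{h_n}^{-1}F_n\in\HH$ also tend weakly to zero. Now
\[ 1\le\int_E|F_n|^2\,d\mu+\int_{h_nE}|F_n|^2\,d\mu\le\lip T_\sigma F_n,F_n\rip+\lip T_\sigma F_n',F_n'\rip . \]
Letting $n\to\infty$ gives $1\le2\|T_\sigma\|_e$, a contradiction.
\end{proof}

This already strengthens \cite[Theorem 2]{gm} in its full generality, where $G_\tau$ need not be transitive.

\begin{cor}
Let $\Ber$ be a Berezin quantization satisfying \eqref{eq:schur}, and suppose that $G_\tau$ satisfies (U). There are $r,\ep>0$ such that $T_{1-\sigma}$ is invertible whenever $m_r(\sigma)\le\ep$.
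\end{cor}

\begin{proof}
With $P_r$ as in the proof of Proposition \ref{prop:tame}, choose $r$ so that $\|P-P_r\|\le1/2$. By Lemma \ref{lemma:band},
\[ \|T_\sigma\|_e^{1/2}=\|\sigma^{1/2}P\|_e\le\tfrac12+\|k_o\|^2(v(r)\ep)^{1/2}, \]
which is less than $2^{-1/2}$ for small $\ep$.
\end{proof}

\section{Sparse Toeplitz Operators}\label{sec:sparse}

The essential norm of a symbol satisfying \eqref{eq:bounded} can be close to $1$, so Theorem \ref{thm:half} does not apply to it directly. In the two lemmas below, $G$ satisfies (U), and $Q\in\CC$ and $m>0$ are fixed.

The first lemma is a finite measure uncertainty principle that is uniform in the symbol and allows $F$ to be only approximately reproduced by $Q$. The proof is a concentration compactness argument of the kind used for the short-time Fourier transform in \cite{nrt}.

\begin{lemma}\label{lemma:finite}
There is $c>0$ such that
\[ \|F-QF\|^2+\int_X(1-\sigma)|F|^2\,d\mu\ge c\|F\|^2 \]
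for all $F\in L^2(X)$ and all symbols with $\int_X\sigma\,d\mu\le m$.
\end{lemma}

\begin{proof}
Suppose that the left side tends to zero for unit vectors $F_n$ and symbols $\sigma_n$ with $\int\sigma_n\,d\mu\le m$. Choose an invariant band operator $A$ with $\|Q-A\|\le1/4$. For large $n$ we have $\|\sigma_n^{1/2}AF_n\|\ge1/2$, so $|AF_n(x_n)|^2\ge1/(5m)$ at some point $x_n$. As $A$ and $Q$ commute with translations, we may translate $F_n$ and $\sigma_n$ so that $x_n=o$.

Along a subsequence, $F_n\wto F$ and $\sigma_n\to\sigma$ weak$^*$ in $L^\infty$. Here $\sigma$ is a symbol with $\int\sigma\,d\mu\le m$, and $QF=F$. Also $F\ne0$, since $AF(o)=\lim AF_n(o)\ne0$. For every ball $K$ the operator $1_KQ$ is compact, so $1_KF_n\to1_KF$ in norm. Therefore
\[ \int_K(1-\sigma)|F|^2\,d\mu=\lim_{n\to\infty}\int_K(1-\sigma_n)|F_n|^2\,d\mu=0 . \]
Thus $F$ vanishes outside $E=\{\sigma=1\}$, which has finite measure and so is thin.

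Now consider the closed $G$-invariant subspace $\ker(I-Q)$. Its Toeplitz operator $T_E$ is compact by Lemma \ref{lemma:band}, and $T_EF=F$. This contradicts Theorem \ref{thm:half}.
\end{proof}

\begin{lemma}\label{lemma:cluster}
There are $R,\ep>0$ such that $\int_X(1-\sigma)|F|^2\,d\mu\ge\ep^2\|F\|^2$ whenever $QF=F$ and
\begin{equation}\label{eq:local}
\sup_{y\in X}\int_{B(y,R)}\sigma\,d\mu\le m .
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma \ref{lemma:finite}, put $C=7+3\|Q\|$, and fix $\ep\in(0,1)$ with
\begin{equation}\label{eq:eps}
(2C^2+3)\ep^2<c(1-9\ep^2).
\end{equation}
Choose a band operator $A$, of width $r$ and with kernel $\alpha$, such that $\|Q-A\|\le\ep$. Choose $\delta>0$ with $\|\alpha\|_\infty^2v(r)\delta\le\ep^2$ and an integer $N\ge m/\delta$. Set $R=6r(N+1)$. Suppose that $\sigma$ satisfies \eqref{eq:local} and that
\[ QF=F,\qquad\|F\|=1,\qquad\int_X(1-\sigma)|F|^2\,d\mu\le\ep^2 . \]

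We first discard the region where $\sigma$ is locally small. The set
\[ Y=\Big\{y\in X:\int_{B(y,2r)}\sigma\,d\mu>\delta\Big\} \]
is open by Fatou's lemma. If $B(z,r)$ contains a point $y\notin Y$, then $B(z,r)\subset B(y,2r)$. Hence $\int_{B(z,r)}\sigma1_{Y^c}\,d\mu\le\delta$ for every $z$. By Lemma \ref{lemma:band} and $\|F-AF\|\le\ep$, we get $\|\sigma^{1/2}1_{Y^c}F\|\le2\ep$. So $\|1_{Y^c}F\|^2\le5\ep^2$, and
\begin{equation}\label{eq:heavy}
\|1_YF\|^2\ge1-9\ep^2,\qquad\|(I-A)1_YF\|\le\ep+3\ep\|I-A\|\le C\ep .
\end{equation}

Next we split $Y$ into clusters. Call two points of $Y$ equivalent if they are joined by a finite chain in $Y$ with steps shorter than $2r$. The classes $Y_j$ are open, so there are countably many.

We claim that $Y_j\subset B(y_0,6rN)$ for any $y_0\in Y_j$. If not, a chain from $y_0$ contains points $y_1,\dots,y_N$ with $6rl\le d(y_0,y_l)<6rl+2r$. The $N+1$ balls $B(y_l,2r)$, $0\le l\le N$, are disjoint and lie in $B(y_0,R)$. Together they carry mass greater than $(N+1)\delta>m$, contrary to \eqref{eq:local}. This proves the claim, and so $\int_{Y_j}\sigma\,d\mu\le m$.

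Put $F_j=1_{Y_j}F$. Distinct classes are at distance at least $2r$, so the functions $(I-A)F_j$ live on disjoint sets. By \eqref{eq:heavy},
\[ \sum_j\|(I-Q)F_j\|^2\le2\|(I-A)1_YF\|^2+2\ep^2\le(2C^2+2)\ep^2 . \]
Apply Lemma \ref{lemma:finite} to $F_j$ and $\sigma1_{Y_j}$, and sum over $j$. The result is $c(1-9\ep^2)\le(2C^2+3)\ep^2$, which contradicts \eqref{eq:eps}.
\end{proof}

\subsection{Main Results}

Lemma \ref{lemma:cluster} controls the symbol near infinity. Proposition \ref{prop:trans} now lets us add an arbitrary bounded part.

\begin{theorem}\label{thm:main}
Let $\Ber$ be a tame Berezin quantization, and suppose that $G$ satisfies (U). For every $m>0$ there is $R>0$ such that $T_{1-\sigma}$ is invertible whenever $m_R(\sigma)\le m$. In particular, \eqref{eq:main} holds for every symbol satisfying \eqref{eq:bounded}.
\end{theorem}

\begin{proof}
Let $Q\in\CC$ reproduce $\HH$, and take $R,\ep$ from Lemma \ref{lemma:cluster} with $2m+2$ in place of $m$. If $m_R(\sigma)\le m$, there is a ball $K=B(o,\rho)$ such that $\sigma'=\sigma1_{K^c}$ has mass at most $m+1$ in every ball of radius $R$. Since $T_{\sigma1_K}$ is compact,
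\[ \|T_\sigma\|_e\le\|T_{\sigma'}\|\le1-\ep^2 . \]

Suppose that $T_{1-\sigma}$ is not invertible, and let $E$, $h_n$, $F_n$ be as in Proposition \ref{prop:trans}. The set $E_n=(E\setminus K)\cup h_n(E\setminus K)$ has measure at most $2m+2$ in every ball of radius $R$. Moreover, $F_n$ vanishes outside $E_n\cup K'$, where $K'=B(o,\rho+1)$. Lemma \ref{lemma:cluster} gives
\[ \ep^2\le\int_{E_n^c}|F_n|^2\,d\mu\le\|1_{K'}QF_n\|^2 . \]
The right side tends to zero, because $1_{K'}Q$ is compact and $F_n\wto0$. This is a contradiction.
\end{proof}

Combining this with Proposition \ref{prop:tame} and Theorem \ref{thm:compact} gives a statement with no hypothesis on the window beyond admissibility.

\begin{cor}\label{cor:rep}
Let $G$ be a second countable locally compact group whose identity component is not compact. Let $\phi$ be any admissible vector for an irreducible unitary representation $\pi$ of $G$. Then $T_\sigma$ is compact if and only if $\sigma$ is thin, and the conclusion of Theorem \ref{thm:main} holds. In particular, if $\sup_Rm_R(E)<\infty$, there is $c>0$ such that
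\[ \int_{G\setminus E}|\lip f,\pi(x)\phi\rip|^2\,d\mu(x)\ge c\|f\|^2\qquad\mbox{for all }f. \]
\end{cor}

\begin{remark}
For $X=G$, condition (U) is necessary for Theorem \ref{thm:main} to hold for all tame quantizations. If it fails, $G$ has a compact open subgroup $K$. The vectors $k_x=\mu(K)^{-1}1_{xK}$ form a Parseval frame for the right $K$-invariant functions in $L^2(G)$. Here $P$ is an invariant band operator, and $F=1_K$ violates \eqref{eq:main} for $\sigma=1_K$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Short-Time Fourier Transform on LCA groups}

Let $L$ be a second countable LCA group. For $\phi,f\in L^2(L)$ and $(q,p)\in L\times\hat L$, put
\[ V_\phi f(q,p)=\int_Lf(x)\,\overline{\phi(x-q)\,p(x)}\,dx . \]
By Plancherel's theorem, $\|V_\phi f\|=\|\phi\|\,\|f\|$. For $\|\phi\|=1$ and a symbol $\sigma$ on $L\times\hat L$, we have $\lip T_\sigma f,f\rip=\int\sigma|V_\phi f|^2$. Up to a phase, $V_\phi f$ is a matrix coefficient of the irreducible Schr\"odinger representation of the Heisenberg group $L\times\hat L\times\mathbb T$, and symbols lift to this group.

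By the structure theorem, either $L$ has a direct factor $\R$ or it has a compact open subgroup. In the first case Corollary \ref{cor:rep} applies, so \eqref{eq:stft} holds for every window and every set satisfying \eqref{eq:bounded}. More is true.

\begin{theorem}\label{thm:stft}
The following are equivalent.
\begin{itemize}
\item[(i)] $L$ has a direct factor $\R$.
\item[(ii)] For every unit vector $\phi\in L^2(L)$ and every symbol $\sigma$, the operator $T_{1-\sigma}$ is invertible if and only if it is Fredholm.
\end{itemize}
\end{theorem}

For the proof, suppose that $L=\R\times L'$, and write $x_1,q_1$ for the real coordinates of $x,q\in L$. For $z=(q,p)$ and $s\in\R$, let $z+s$ be the point obtained by multiplying $p$ by the character $e^{2\pi isx_1}$. Put
\[ D_sf(x)=(e^{-2\pi isx_1}-1)f(x),\qquad\chi_s(z)=e^{-2\pi isq_1}. \]
With $F=V_\phi f$, set $\Delta_s(z)=V_\phi D_sf(z)=F(z+s)-F(z)$. A direct computation gives $V_\phi g(z+s)=\chi_s(z)\,(V_\phi g+V_{D_{-s}\phi}g)(z)$. Taking $g=D_tf$, we obtain
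\begin{equation}\label{eq:cocycle}
\Delta_{s+t}-\Delta_s=\Delta_t(\cdot+s)=\chi_s\Delta_t+r_{s,t},\qquad\|r_{s,t}\|=\|D_s\phi\|\,\|D_tf\| .
\end{equation}

The derivative of a smooth function vanishes almost everywhere on its zero set. The next lemma is a substitute for this fact which needs no regularity of $f$ or $\phi$.

\begin{lemma}\label{lemma:zero}
Let $f\ne0$, and let $S$ be the zero set of $V_\phi f$. Then $\|1_S\Delta_t\|=o(\|D_tf\|)$ along some sequence of positive $t\to0$.
\end{lemma}

\begin{proof}
Let $t=t_n>0$ maximize $\|D_sf\|$ over $s\in[0,1/n]$, and put $\nu=\|D_tf\|=\|\Delta_t\|>0$. Fix an integer $N\ge1$. Since $\|D_s\phi\|\to0$ as $s\to0$,
\begin{equation}\label{eq:errors}
\sup_{0\le s\le Nt}\|r_{s,t}\|=o(\nu),\qquad\sup_{0\le s\le t}\|r_{t,s}\|=o(\nu).
\end{equation}
For $z\in S$ let $I(z)=\{s\in[0,t]:z+s\in S\}$. Define $Z=\{z:|tq_1|\le1/(8N)\}$ and
\begin{align*}
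S_1&=\{z\in S:z+jt\notin S\mbox{ for }j=1,\dots,N\},&S_3&=(S\cap Z)\setminus S_1,\\
S_2&=\{z\in S:|I(z)|<t/N\},&S_4&=S\setminus(Z\cup S_2).
\end{align*}
These four sets cover $S$, and we estimate $\Delta_t$ on each.

By \eqref{eq:cocycle} and \eqref{eq:errors}, for $i=1,2$ and uniformly in $0\le s\le Nt$,
\begin{equation}\label{eq:shift}
\|1_{S_i}\Delta_t\|\le\|1_{S_i+s}\Delta_t\|+o(\nu).
\end{equation}
The sets $S_1+jt$, $0\le j\le N$, are disjoint, so one of them carries at most $\nu^2/N$ of the integral of $|\Delta_t|^2$. Hence $\|1_{S_1}\Delta_t\|\le N^{-1/2}\nu+o(\nu)$.

For any point $w$, the set $\{s\in[0,t]:w-s\in S_2\}$ has measure at most $t/N$. Indeed, if $s_0$ belongs to it, then its part in $[0,s_0]$ has measure at most $|I(w-s_0)|$. By Fubini's theorem, the mean of $\|1_{S_2+s}\Delta_t\|^2$ over $s\in[0,t]$ is at most $\nu^2/N$. So \eqref{eq:shift} gives $\|1_{S_2}\Delta_t\|\le N^{-1/2}\nu+o(\nu)$.

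Iterating \eqref{eq:cocycle} gives
\[ \Delta_{jt}=(1+\chi_t+\dots+\chi_t^{j-1})\Delta_t+\sum_{i<j}r_{it,t}. \]
On $Z$ and for $1\le j\le N$, the factor in parentheses has real part at least $1$. At each $z\in S_3$ we have $\Delta_{jt}(z)=0$ for one such $j$. Thus $|\Delta_t|\le\sum_{i<N}|r_{it,t}|$ on $S_3$, and $\|1_{S_3}\Delta_t\|=o(\nu)$.

Finally, let $z\in S_4$ and $s\in I(z)$, so that $\Delta_s(z)=0$. Comparing \eqref{eq:cocycle} with the same identity for $s$ and $t$ interchanged gives
\[ (\chi_s(z)-1)\Delta_t(z)=r_{t,s}(z)-r_{s,t}(z). \]
Since $z\notin Z$, for $0<\eta<1/2$ the set of $s\in[0,t]$ with $\dist(sq_1,\mathbb Z)\le\eta$ has measure at most
\[ 2\eta(t|q_1|+2)/|q_1|\le2\eta(1+16N)t. \]
Choose $\eta=\eta(N)$ so that the last number is $t/(2N)$. As $|I(z)|\ge t/N$, we have $|\chi_s(z)-1|\ge4\eta$ on a subset of $I(z)$ of measure at least $t/(2N)$. Therefore
\[ \frac{8\eta^2}{N}|\Delta_t(z)|^2\le\frac1t\int_0^t|r_{t,s}(z)-r_{s,t}(z)|^2\,ds . \]
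Integrating over $S_4$ and using \eqref{eq:errors}, we get $\|1_{S_4}\Delta_t\|=o(\nu)$.

Altogether $\limsup_n\|1_S\Delta_t\|/\nu\le2N^{-1/2}$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stft}]
If (i) fails, let $K$ be a compact open subgroup of $L$ and let $\phi$ be the normalized indicator of $K$. Then $|V_\phi\phi|=1_E$ for the compact set $E=K\times K^\perp$. So $T_E$ is compact and $T_E\phi=\phi$, and (ii) fails.

Assume (i). Let $T_{1-\sigma}$ be Fredholm with kernel $\KK$, and suppose that $0\ne f\in\KK$. Then $1-\sigma$ vanishes almost everywhere outside the zero set of $V_\phi f$. By Lemma \ref{lemma:zero}, the unit vectors $g_t=D_tf/\|D_tf\|$ satisfy $\lip T_{1-\sigma}g_t,g_t\rip\to0$ along a sequence $t\to0$. Now $T_{1-\sigma}$ is bounded below on $\KK^\perp$ and $\dim\KK<\infty$. So a subsequence of $g_t$ converges in norm and almost everywhere to a unit vector $g\in\KK$.

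On the other hand, $t^{-1}D_tf\to-2\pi ix_1f$ pointwise. Comparing the two limits at a point where $g\ne0$ shows that $t/\|D_tf\|$ has a finite nonzero limit. Hence $x_1f$ is a multiple of $g$. Thus $\KK$ is invariant under multiplication by $x_1$, and so contains an eigenvector of this operator. There is no such eigenvector. Therefore $\KK=\{0\}$, and $T_{1-\sigma}$ is invertible.
\end{proof}

The last step is borrowed from the compactness-uniqueness method of control theory \cite{blr}. Since $T_{E\cup E'}\le T_E+T_{E'}$, Theorems \ref{thm:compact} and \ref{thm:stft} have the following consequence. The case $E=\emptyset$ is the theorem of Fern\'andez and Galbis.

\begin{cor}
Let $\phi\in L^2(\R^d)$ be a unit vector. If \eqref{eq:stft} holds for $E$, then it holds for $E\cup E'$, with another constant, for every thin set $E'$.
\end{cor}

\subsection{Wavelet Transform}

Let $G=(0,\infty)\times\R^d$, with the product $(a_1,b_1)(a_2,b_2)=(a_1a_2,a_2^{-1}b_1+b_2)$ and the left Haar measure $d\lambda=a^{-1}da\,db$. This group is connected and not compact, so it satisfies (U). For $\phi\in L^2(\R^d)$ put
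\[ \phi_{a,b}(x)=a^{-d/2}\phi(a^{-1}x-b),\qquad W_\phi f(a,b)=\lip f,\phi_{a,b}\rip . \]
For $\theta\in\mathbb S^{d-1}$, define the profile $\phi^\theta(r)=\hat\phi(r\theta)$, with norm taken in $L^2((0,\infty),dr/r)$. Plancherel's theorem in $b$ gives
\begin{equation}\label{eq:calderon}
\|W_\phi f\|^2=\int_{\R^d}|\hat f(\xi)|^2\,\|\phi^{\xi/|\xi|}\|^2\,d\xi .
\end{equation}
Thus $\phi$ is admissible exactly when $\|\phi^\theta\|=1$ for almost every $\theta$. The representation is reducible, so Corollary \ref{cor:rep} does not apply and we check tameness directly.

\begin{theorem}\label{thm:wavelet}
Let $\phi\in L^2(\R^d)$ be admissible. If $d\ge2$, assume also that $\theta\mapsto\phi^\theta$ is continuous, as it is for radial $\phi$. Then $T_\sigma$ is compact if and only if $\sigma$ is thin, and the conclusion of Theorem \ref{thm:main} holds. In particular, \eqref{eq:wavelet} holds whenever $\sup_Rm_R(E)<\infty$.
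\end{theorem}

\begin{proof}
Continuity of $\theta\mapsto\phi^\theta$ is automatic for $d=1$. Using a smooth partition of unity on the sphere, we can find $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ and $\sup_\theta\|\phi^\theta-\psi^\theta\|$ as small as we wish. By \eqref{eq:calderon}, $P=W_\phi W_\phi^*$ is a norm limit of the operators $W_\psi W_\psi^*$.

The kernel of $W_\psi W_\psi^*$ is $\lip\psi_y,\psi_x\rip=W_\psi\psi(y^{-1}x)$, and its modulus is symmetric in $x,y$. The function $W_\psi\psi$ vanishes for $a$ outside a compact interval and decays rapidly in $b$, so it is integrable. By Schur's test with $w=1$, the truncations of this kernel converge to $W_\psi W_\psi^*$ in norm. Hence $P\in\CC$, and Theorems \ref{thm:compact} and \ref{thm:main} apply.
\end{proof}

In higher dimensions admissibility alone is not enough. Consequently, the Schur estimates cannot simply be deleted from \cite[Theorems 1 and 2]{gm}.

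\begin{proposition}\label{prop:counter}
For $d\ge2$ there are an admissible $\phi\in L^2(\R^d)$ and a thin set $E$ with $\|T_E\|_e=1$.
\end{proposition}

\begin{proof}
Let $\psi$ be an admissible wavelet. Partition $\R^d\setminus\{0\}$ into cones $C_1,C_2,\dots$ of positive measure, and choose unit vectors $f_n$ with $\hat f_n$ vanishing outside $C_n$. Choose $M_n$ so that the box $K_n=[1/M_n,M_n]\times\{|b|\le M_n\}$ carries all but $1/n$ of the integral of $|W_\psi f_n|^2$. For vectors $t_n\in\R^d$ to be chosen, define
\[ \hat\phi(\xi)=e^{-2\pi it_n\cdot\xi}\,\hat\psi(\xi),\qquad\xi\in C_n . \]
Then $\phi$ is admissible and $W_\phi f_n(a,b)=W_\psi f_n(a,b+t_n)$. Put
\[ E_n=\{(a,b):(a,b+t_n)\in K_n\},\qquad E=\bigcup_nE_n . \]
The $f_n$ are orthonormal and $\lip T_Ef_n,f_n\rip\ge1-1/n$, so $\|T_E\|_e=1$.

Let $U=[1/2,2]\times\{|b|\le1\}$ and $y=(a_0,b_0)$. If $(a,b)\in U$ and $y(a,b)\in E_n$, then $|b_0|/a$ is within $M_n+1$ of $|t_n|$. For $|t_n|>M_n+1$ it follows that
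\[ \sup_{y\in G}\lambda(E_n\cap yU)\le C_d\log\frac{|t_n|+M_n+1}{|t_n|-M_n-1}. \]
Take $t_n$ so large that this is at most $2^{-n}$. Each $E_n$ is compact, so $\lambda(E\cap yU)\to0$ as $y\to\infty$. Every ball is covered by finitely many left translates of $U$, so $E$ is thin.
\end{proof}

Finally, we show that Theorem \ref{thm:half} is optimal, even for smooth compactly supported wavelets. The idea is to make $W_\phi$ nearly a difference of two point values. Half of the energy of such a difference comes from each of the two points.

\begin{theorem}\label{thm:sharp}
For every $\kappa_0>1/2$ there are an admissible $\phi\in C_c^\infty(\R)$ and a set $E$ such that $\|T_E\|_e<\kappa_0$ and $W_\phi1_{[0,1]}$ vanishes outside $E$. In particular, $T_{E^c}$ is not invertible.
\end{theorem}

\begin{proof}
Fix an even smooth $\eta\ge0$, supported in $[-1,1]$, with $\int\eta=1$. Write $\eta_\ep(y)=\ep^{-1}\eta(y/\ep)$. For $0<\ep<1/4$ let $\phi(y)=c\,(\eta_\ep(y-1)-\eta_\ep(y))$, where $c>0$ is chosen to make $\phi$ admissible:
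\begin{equation}\label{eq:c}
c^{-2}=\int_0^\infty(2-2\cos2\pi r)\,|\hat\eta(\ep r)|^2\,\frac{dr}{r}=2\log(1/\ep)+O(1).
\end{equation}
Put $x=ab$. Then $\phi_{a,b}$ is supported in $[x-\ep a,x+a+\ep a]$. Let $E_p$ be the set of $(a,b)$ for which this interval contains $p$, and let $E=E_0\cup E_1$. Since $\phi$ has mean zero, $W_\phi1_{[0,1]}$ vanishes outside $E$. The set $E_1$ is a left translate of $E_0=\{-1-\ep\le b\le\ep\}$, so $\kappa:=\|T_{E_0}\|=\|T_{E_1}\|$.

We first show that $\|T_E\|_e\le\kappa$. Let $g_n\wto0$ be unit vectors, and put $I_p=[p-1/4,p+1/4]$. If $(a,b)\in E_p$ and $a\le1/8$, then $\phi_{a,b}$ is supported in $I_p$. So
\[ \int_{E\cap\{a\le1/8\}}|W_\phi g_n|^2\,d\lambda\le\kappa\|1_{I_0}g_n\|^2+\kappa\|1_{I_1}g_n\|^2 . \]
The part of $E_1\setminus E_0$ with $a>1/8$ has measure at most $\int_{1/8}^\infty a^{-2}\,da<\infty$, so it contributes $o(1)$. Next, $\|1_{[-2,2]}\phi_{a,b}\|^2\le4\|\phi\|_\infty^2/a$, and $1/a$ is integrable over $E_0\cap\{a>1/8\}$. Hence $g\mapsto W_\phi(1_{[-2,2]}g)$ is Hilbert--Schmidt into $L^2(E_0\cap\{a>1/8\})$. It follows that
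\[ \int_{E\cap\{a>1/8\}}|W_\phi g_n|^2\,d\lambda\le\kappa\|1_{\R\setminus[-2,2]}g_n\|^2+o(1). \]
Adding the two estimates gives $\limsup\lip T_Eg_n,g_n\rip\le\kappa$, as claimed.

It remains to estimate $\kappa$. Let $\|f\|=1$ and $u(a,x)=(f*\eta_{\ep a})(x)$. Then
\[ \lip T_{E_0}f,f\rip=c^2\int_0^\infty\int_{-a-\ep a}^{\ep a}|u(a,x+a)-u(a,x)|^2\,dx\,\frac{da}{a}. \]
Define
\[ J(\alpha,\beta)=\int_0^\infty\int_{\alpha a\le|x|\le\beta a}|u(a,x)|^2\,dx\,\frac{da}{a}. \]
For $2\ep\le\alpha<\beta$, the inequality $|u|^2\le|f|^2*\eta_{\ep a}$ gives
\[ J(\alpha,\beta)\le\int_0^\infty\int_{\alpha a/2\le|y|\le2\beta a}|f(y)|^2\,dy\,\frac{da}{a}=\log(4\beta/\alpha). \]
For $|x|\le2\ep a$ we have $|u(a,x)|\le\|\eta\|_\infty(\ep a)^{-1}\int_{|y|\le3\ep a}|f|$. Hardy's inequality then gives $J(0,2\ep)\le C$, with $C$ independent of $\ep$.

Split the range of $x$ at $-a/2$. Of the two points $x$ and $x+a$, the one nearer the origin runs through $[-a/2,\ep a]$ and $[-\ep a,a/2]$. The other runs once through a subset of $\{a/2\le|y|\le2a\}$. By the triangle inequality,
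\begin{align*}
\lip T_{E_0}f,f\rip^{1/2}&\le c\,\big(J(0,\tfrac12)+J(0,\ep)\big)^{1/2}+c\,J(\tfrac12,2)^{1/2}\\
&\le c\,\big(\log(1/\ep)+2C\big)^{1/2}+c\,(\log16)^{1/2}.
\end{align*}
By \eqref{eq:c}, the right side tends to $2^{-1/2}$ as $\ep\to0$. So $\kappa<\kappa_0$ for small $\ep$.
\end{proof}

\begin{remark}\label{rem:growth}
In a left invariant Riemannian metric, the set in Theorem \ref{thm:sharp} satisfies $m_R(E)=O(R)$. For the short-time Fourier transform on $\R$, the function $V_\phi\phi$ with $\phi=\ell^{-1/2}1_{[0,\ell]}$ vanishes outside the strip $E=\{|q|\le\ell\}$, and $m_R(E)\le4\ell R$. So linear growth cannot replace \eqref{eq:bounded}, and the radius in Theorem \ref{thm:main} must depend on the window. We do not know whether $m_R(E)=o(R)$ implies \eqref{eq:stft} or \eqref{eq:wavelet} for all admissible windows on $\R$.
\end{remark}

\end{document}
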